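# The centro-affine classification of Minkowski valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge3$ we classify all measurable $\mathrm{SL}(n)$ covariant and contravariant Minkowski valuations on polytopes containing the origin in their interiors. No homogeneity is assumed. We also classify $L_p$ Minkowski valuations and $L_q$ radial valuations on this domain. These results follow from a classification of function-valued valuations, which also shows that measurability forces continuity.

## 1. Introduction

Let $\mathcal K^n$ be the space of nonempty compact convex subsets of $\mathbb R^n$. Let $\mathcal K^n_{(o)}$ consist of those containing the origin $o$ in their interiors, and let $\mathcal P^n_{(o)}$ be the set of polytopes in $\mathcal K^n_{(o)}$. A map $Z$ from one of these spaces to an abelian semigroup is a *valuation* if
$$ZK+ZL=Z(K\cup L)+Z(K\cap L)$$
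whenever $K\cup L$ is convex. A *Minkowski valuation* takes values in $\mathcal K^n$ with Minkowski addition. A body-valued map $Y$ is *covariant* if $Y(\phi K)=\phi YK$, and *contravariant* if $Y(\phi K)=\phi^{-t}YK$, for all $\phi\in\mathrm{SL}(n)$.

We write $|K|$, $h_K$, $\rho_K$, $S_K$ and $K^*$ for the volume, support function, radial function, surface area measure and polar body of $K$. The moment vector, moment body, projection body and intersection body are defined by
$$m(K)=\int_Ky\,dy,\qquad h_{\mathrm MK}(x)=\int_K|x\cdot y|\,dy,$$
$$h_{\Pi K}(x)=\frac12\int_{S^{n-1}}|x\cdot u|\,dS_K(u),\qquad \rho_{\mathrm IK}(x)=\frac{\mathrm{vol}_{n-1}(K\cap x^\perp)}{|x|}.$$
Polarity is a homeomorphism of $\mathcal K^n_{(o)}$. Precomposing with it preserves valuations and exchanges covariance with contravariance.

### Previous results

When the origin is allowed to lie on the boundary, the theory is well developed. Ludwig [14] classified homogeneous covariant and contravariant Minkowski valuations, and Haberl [3] removed the homogeneity assumption. Parapatits [19] and Li and Leng [11] treated $L_p$ addition. Li [9, 10] and Tang, Li and Leng [20] treated function-valued valuations. These arguments dissect simplices with a vertex at $o$. They do not apply on $\mathcal P^n_{(o)}$, the natural domain of operators involving polarity.

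On $\mathcal K^n_{(o)}$ and $\mathcal P^n_{(o)}$, the best results known to me are the following.

* Ludwig [16] classified the covariant Minkowski valuations that are **continuous and homogeneous**; see also the survey [17, §2.4].
* Ludwig [15] and Haberl and Ludwig [4] classified radial valuations and $L_q$ radial valuations, $0<q<1$. They need no regularity, but assume compatibility with **all of $\mathrm{GL}(n)$**.
* Haberl and Parapatits removed homogeneity for **finite-dimensional targets**: scalars (the centro-affine Hadwiger theorem [5]), vectors [6] and symmetric tensors [7].

We remove homogeneity for body-valued valuations.

### New results

Throughout, $n\ge3$. A function-valued map $Z$ is *measurable* if $P\mapsto ZP(x)$ is Borel for every $x$. For body-valued maps, this refers to the support or radial function. We write $\tau_\pm^p$ for $|\tau|^p$ if $\pm\tau>0$, and for $0$ otherwise.

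**Theorem A.** *A map $Y:\mathcal P^n_{(o)}\to\mathcal K^n$ is a measurable covariant Minkowski valuation if and only if*
$$YP=c_0\,m(P)+c_1P+c_2(-P)+c_3\,\mathrm MP+c_4\,\Pi(P^*)$$
*with constants $c_0\in\mathbb R$ and $c_1,\dots,c_4\ge0$. It is a measurable contravariant Minkowski valuation if and only if, with constants of the same kind,*
$$YP=c_0\,m(P^*)+c_1P^*+c_2(-P^*)+c_3\,\mathrm M(P^*)+c_4\,\Pi P.$$

**Theorem B.** *Let $Y$ be a measurable map on $\mathcal P^n_{(o)}$. All constants below are nonnegative.*

*(i) Let $1<p<\infty$, and let the values of $Y$ be convex bodies containing $o$. Then $Y$ is covariant and $P\mapsto h_{YP}^p$ is a valuation if and only if*
$$h_{YP}(x)^p=\sum_\pm\Big(a_\pm h_P(\pm x)^p+b_\pm\int_P(x\cdot y)_\pm^p\,dy+c_\pm\int_{S^{n-1}}(x\cdot u)_\pm^p\,h_{P^*}(u)^{1-p}\,dS_{P^*}(u)\Big).$$

*(ii) Let $q>0$, and let the values of $Y$ be star bodies, that is, star-shaped sets with continuous nonnegative radial function. Then $Y$ is contravariant and $P\mapsto\rho_{YP}^q$ is a valuation if and only if*
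$$\rho_{YP}(x)^q=\sum_\pm a_\pm\rho_{P^*}(\pm x)^q+\begin{cases}\sum_\pm b_\pm\int_P(x\cdot y)_\pm^{-q}\,dy,&q<1,\\ b\,\rho_{\mathrm IP}(x),&q=1,\\0,&q>1.\end{cases}$$

We follow the key idea of Li [9]: forget that the values are convex and homogeneous, and classify function-valued valuations. One fixes $x=e_n$, uses its stabilizer and simultaneous dilations of $P$ and $x$, and reads off functions of one variable from a simplex.

Call a function-valued map *covariant* if $Z(\phi K)(x)=ZK(\phi^tx)$ for all $\phi\in\mathrm{SL}(n)$. For $K\in\mathcal K^n_{(o)}$ and $x\ne o$, put
$$
\begin{aligned}
E_fK(x)&=f(h_K(x))+f(-h_K(-x)),\\
M_WK(x)&=\lim_{\varepsilon\downarrow0}\int_K(W*\varrho_\varepsilon)''(x\cdot y)\,dy,\\
N_\zeta K(x)&=\frac1n\int_{S^{n-1}}\zeta\Big(\frac{x\cdot u}{h_{K^*}(u)}\Big)h_{K^*}(u)\,dS_{K^*}(u),
\end{aligned}
$$
where $\varrho_\varepsilon$ is a standard mollifier on $\mathbb R$.

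**Theorem C.** *A map $Z:\mathcal P^n_{(o)}\to C(\mathbb R^n\setminus\{o\})$ is a measurable covariant valuation if and only if*
$$Z=E_f+M_W+N_\zeta$$
*with $f\in C(\mathbb R\setminus\{0\})$, $W\in C(\mathbb R)\cap C^1(\mathbb R\setminus\{0\})$ and $\zeta\in C(\mathbb R)$. The function $f$ is unique up to adding a multiple of $\operatorname{sgn}$, $W$ up to adding an affine function, and $\zeta$ up to adding a linear function. Every such $Z$ extends to a continuous valuation on $\mathcal K^n_{(o)}$.*

By density of polytopes, all three theorems also classify the corresponding continuous valuations on $\mathcal K^n_{(o)}$. Polarity gives the versions with the opposite variance. Three analogous families occur in Mussnig's work on convex functions [18].

The only classification result we use is the following, in dimension $d=n-1$. Its vector part is stated after composition with polarity.

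**Theorem HP** (Haberl and Parapatits [6, Theorems 1.2–1.4]). *Let $d\ge2$. Every measurable $\mathrm{SL}(d)$ invariant valuation $\mathcal P^d_{(o)}\to\mathbb R$ is a linear combination of $1$, $|Q|$ and $|Q^*|$. Every measurable valuation $\ell:\mathcal P^d_{(o)}\to\mathbb R^d$ with $\ell(\phi Q)=\phi^{-t}\ell(Q)$ for all $\phi\in\mathrm{SL}(d)$ has the form*
$$\ell(Q)=\kappa\,m(Q^*)+\kappa'Jm(Q).$$
*The second term occurs only for $d=2$, where $J$ is the rotation by $\pi/2$.*

In place of Li's dissections we use signed decompositions into double pyramids over one fixed hyperplane (Section 3). This produces a list of candidates with no known regularity (Section 4). Continuity of $x\mapsto ZT(x)$ for a single simplex $T$ then decides exactly which candidates occur (Section 5).

## 2. The three families

**Lemma 1.** *For $f,W,\zeta$ as in Theorem C, the maps $E_f$, $M_W$ and $N_\zeta$ are well-defined covariant valuations on $\mathcal K^n_{(o)}$, jointly continuous in $(K,x)$. The map $M_W$ does not depend on the mollifier.*

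*Proof.* For $E_f$, use that $h_{K\cup L}=\max(h_K,h_L)$ and $h_{K\cap L}=\min(h_K,h_L)$ when $K\cup L$ is convex.

Li [9, Theorem 4.1] shows that $K\mapsto N_\zeta(K^*)$ is a continuous contravariant valuation into $C(\mathbb R^n)$ if $\zeta(\tau)/\tau\to0$ as $|\tau|\to\infty$. On a compact set of pairs $(K,x)$ with $K\in\mathcal K^n_{(o)}$, only the values of $\zeta$ on a bounded interval matter. So the growth condition is not needed here.

For $M_W$, let
$$A(\tau)=A_{K,x}(\tau)=|x|^{-1}\mathrm{vol}_{n-1}\{y\in K:x\cdot y=\tau\}.$$
By Brunn's theorem, $A^{1/(n-1)}$ is concave on its support $I$, an interval with $0$ in its interior. Hence the distribution $A'$ is a measure of total variation $2\max A$, and $A''$ is a measure on $\operatorname{int}I$.

Choose a compact interval $I_0\subset\operatorname{int}I$ and a smooth function $\theta$, supported in $\operatorname{int}I_0$ and equal to $1$ near $0$. Then $(1-\theta)W\in C^1(\mathbb R)$. Splitting $W=\theta W+(1-\theta)W$ and integrating by parts shows that the limit exists and that
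$$M_WK(x)=\langle A'',\theta W\rangle-\langle A',((1-\theta)W)'\rangle.\tag{1}$$
Covariance and the valuation property hold for each $\varepsilon$ and pass to the limit.

Let $(K_j,x_j)\to(K,x)$. The functions $A_j=A_{K_j,x_j}$ are uniformly bounded, have uniformly bounded supports, and converge to $A$ as distributions. The measures $A_j'$ therefore have uniformly bounded total variation. For large $j$, the functions $B_j=A_j^{1/(n-1)}$ are concave on a fixed neighbourhood of $I_0$, so the $B_j'$ are monotone and uniformly bounded on $I_0$. Thus the functions $A_j'=(n-1)B_j^{n-2}B_j'$ have uniformly bounded variation on $I_0$. Measures of uniformly bounded total variation that converge as distributions also converge against continuous compactly supported functions. So both terms of (1) converge. ∎

For a polytope $P$,
$$N_\zeta P(x)=\sum_{v\text{ vertex of }P}w_P(v)\,\zeta(x\cdot v),\tag{2}$$
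where $w_P(v)$ is the volume of the convex hull of $o$ and the facet of $P^*$ dual to $v$. The maps $E_f$ and (2) are covariant valuations on $\mathcal P^n_{(o)}$ for **arbitrary** functions $f$ and $\zeta$. Indeed, each instance of the valuation identity involves only finitely many of their values.

We also need divided differences. For distinct $t_0,\dots,t_k$, put
$$\Psi[t_0,\dots,t_k]=\sum_i\frac{\Psi(t_i)}{\omega_i},\qquad\omega_i=\prod_{j\ne i}(t_i-t_j).$$
Let $S$ be an $n$-simplex with vertices $v_i$ such that the numbers $t_i=x\cdot v_i$ are distinct. Write $\Psi[S,x]=\Psi[t_0,\dots,t_n]$. For smooth $\Psi$, the Hermite–Genocchi formula states that
$$\int_S\Psi^{(n)}(x\cdot y)\,dy=n!\,|S|\,\Psi[S,x].\tag{3}$$
Let $\Phi\in C^{n-2}(\mathbb R)$ satisfy $\Phi^{(n-2)}=W$, and suppose that $y\mapsto x\cdot y$ separates the vertices of $P\in\mathcal P^n_{(o)}$. Applying (3) to $\Phi*\varrho_\varepsilon$ gives
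$$M_WP(x)=n!\sum_S|S|\,\Phi[S,x],\tag{4}$$
where $S$ runs through a triangulation of $P$ without new vertices.

For $s\ne0$, let $g_s(\tau)=(1-\tau/s)^{n-1}$ for $\tau$ between $0$ and $s$, and $g_s(\tau)=0$ otherwise. Insert into (3) the Taylor expansion of $\Psi$ at $0$ with integral remainder. This gives a form of the Curry–Schoenberg formula [1]:
$$A_{S,x}=n|S|\sum_{i:\,t_i\ne0}\frac{\operatorname{sgn}(t_i)\,t_i^{n-1}}{\omega_i}\,g_{t_i}\quad\text{a.e.}\tag{5}$$

## 3. Signed decompositions

Let $\mathcal I(\mathbb R^d)\subset L^1(\mathbb R^d)$ be the linear span of the indicator functions $1_P$, $P\in\mathcal P^d_{(o)}$. Functions that agree almost everywhere are identified. The next lemma is an analogue of the extension theorems of Volland and Groemer (see [2]). It needs no regularity.

**Lemma 2.** *Every valuation $\mu:\mathcal P^d_{(o)}\to\mathbb R$ extends uniquely to a linear functional on $\mathcal I(\mathbb R^d)$.*

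*Proof.* Take the real vector space with basis $[P]$, $P\in\mathcal P^d_{(o)}$, and give it the product $[P][Q]=[P\cap Q]$. The elements $[P]+[Q]-[P\cup Q]-[P\cap Q]$ with $P\cup Q$ convex span an ideal. We work in the quotient algebra, on which $\mu$ defines a linear functional. It suffices to show that $\sum c_i1_{P_i}=0$ a.e. implies $\sum c_i[P_i]=0$.

Choose $B\in\mathcal P^d_{(o)}$ containing every $P_i$. For $\eta\in\mathbb R^d$, put $U_\eta=\{y:\eta\cdot y\le1\}$ and $z_\eta=[B\cap U_\eta]$. If $\eta$ lies on the segment from $\eta_1$ to $\eta_2$, then $U_{\eta_1}\cap U_{\eta_2}\subset U_\eta\subset U_{\eta_1}\cup U_{\eta_2}$. Therefore
$$z_\eta z_{\eta_1}z_{\eta_2}=z_{\eta_1}z_{\eta_2},\qquad z_\eta=z_\eta(z_{\eta_1}+z_{\eta_2}-z_{\eta_1}z_{\eta_2}).\tag{6}$$

Write $P_i=\bigcap_{\eta\in X_i}U_\eta$ with $X_i$ finite, and let $X=\bigcup X_i$. For $G\subset X$, put
$$z_G=\prod_{\eta\in G}z_\eta\prod_{\eta\in X\setminus G}([B]-z_\eta).$$
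These elements sum to $[B]$.

Suppose $z_G\ne0$. By (6), the disjoint sets $\{\eta:z_\eta z_G=z_G\}$ and $\{\eta:z_\eta z_G=0\}$ are both convex. The first contains $G\cup\{o\}$ and the second contains $X\setminus G$. So these two finite sets have disjoint convex hulls. By strict separation, there is a nonempty open set of points $y$ with $\eta\cdot y<1$ for $\eta\in G$ and $\eta\cdot y>1$ for $\eta\in X\setminus G$.

For such $y$ we have $[P_i]z_G=1_{P_i}(y)z_G$, since both sides equal $z_G$ if $X_i\subset G$ and vanish otherwise. Choosing $y$ outside a null set gives $(\sum c_i[P_i])z_G=0$. Now sum over $G$. ∎

Call a full-dimensional polytope *admissible* if none of its facet hyperplanes contains $o$. Its indicator function is a.e. a product of some $1_B$ with factors $1_{U_\eta}$ and $1-1_{U_\eta}$. Hence it lies in $\mathcal I(\mathbb R^d)$.

Identify $H=e_n^\perp$ with $\mathbb R^{n-1}$, and call the last coordinate *height*. For $u\in\mathcal I(H)$ and $a\notin H$, define $C_au$ by
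$$(C_au)((1-\lambda)y+\lambda a)=u(y)\qquad(y\in H,\ 0<\lambda<1),$$
and let $C_au=0$ elsewhere. For $a$ above $H$ and $b$ below $H$, put $D(u;a,b)=C_au+C_bu$. This is linear in $u$, and
$$D(u;a,b)+D(u;a',b')=D(u;a,b')+D(u;a',b).\tag{7}$$

If $Q\in\mathcal P^{n-1}_{(o)}$ and the segment from $a$ to $b$ meets $Q$, then $D(1_Q;a,b)$ is the indicator function of $\operatorname{conv}(Q,a,b)\in\mathcal P^n_{(o)}$. We call this polytope a *convex double pyramid*. Let $\mathcal D\subset\mathcal I(\mathbb R^n)$ be the span of these indicator functions.

For any $Q,a,b$, take $u=1_Q$, $a'=\varepsilon e_n$ and $b'=-\varepsilon e_n$ in (7). For small $\varepsilon$, the three terms other than $D(1_Q;a,b)$ come from convex double pyramids. Thus $\mathcal D$ contains every $D(u;a,b)$.

Call $x$ *generic for $P$* if it is not orthogonal to any line through two vertices of $P$, nor to any line that is an intersection of facet hyperplanes of $P$. Generic vectors are dense. For a simplex with vertices $v_i$, the condition says that the numbers $x\cdot v_i$ are distinct.

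**Lemma 3.** *If $e_n$ is generic for $P\in\mathcal P^n_{(o)}$, then $1_P\in\mathcal D$.*

Ludwig's reduction [13] uses double pyramids over all hyperplanes. Here the base hyperplane is fixed. The proof is in the spirit of the Lawrence–Varchenko decomposition [8].

*Proof.* Consider the arrangement formed by $H$ and the facet hyperplanes of $P$. Let $R$ be a bounded closed $n$-dimensional cell in the upper half-space. By genericity, $R$ has no horizontal edge at positive height. So it has a unique highest point $a$.

The tangent cone of $R$ at $a$, truncated by $H$, is a pyramid $\operatorname{conv}(\Delta,a)$. Its base $\Delta$ is admissible in $H$, because the facets of $\Delta$ lie in facet hyperplanes of $P$. The pyramid is a union of bounded cells and coincides with $R$ near $a$. Hence its other cells lie strictly below the height of $a$. By induction on the height of $a$, the function $1_R$ is a linear combination of indicator functions of such pyramids.

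The same argument applies below $H$. Therefore
$$1_P=\sum_iC_{a_i}u_i+\sum_jC_{b_j}u_j'$$
with $a_i$ above $H$, $b_j$ below $H$, and $u_i,u_j'\in\mathcal I(H)$. This identity holds outside finitely many hyperplanes. Letting the height tend to $0$ from either side gives $\sum u_i=\sum u_j'=1_{P\cap H}$ a.e. in $H$. Consequently,
$$1_P=\sum_iD(u_i;a_i,-e_n)+\sum_jD(u_j';e_n,b_j)-D(1_{P\cap H};e_n,-e_n).\qquad∎$$

**Corollary 4.** *Let $Z,Z'$ be covariant valuations on $\mathcal P^n_{(o)}$ whose values are arbitrary functions on $\mathbb R^n\setminus\{o\}$. If $ZD(e_n)=Z'D(e_n)$ for all convex double pyramids $D$, then $ZP(x)=Z'P(x)$ whenever $x$ is generic for $P$.*

*Proof.* Choose $\phi\in\mathrm{SL}(n)$ with $\phi^te_n=x$. Then $e_n$ is generic for $\phi P$, and $ZP(x)=Z(\phi P)(e_n)$. Apply Lemmas 2 and 3. ∎

## 4. The values on double pyramids

Write the apexes as $a=s(\alpha,1)$ and $b=t(\beta,1)$, with $s>0>t$ and $\alpha,\beta\in H$. Volumes, polars and moment vectors of polytopes in $H$ are taken in $H$.

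**Lemma 5.** *Let $Z$ be a measurable covariant valuation, and let $\mu$ be the linear extension of $P\mapsto ZP(e_n)$. There are Borel functions $f_{-1},f_0,f_1$ on $\mathbb R\setminus\{0\}$ and constants $\kappa,\kappa'$ such that, for all $Q\in\mathcal P^{n-1}_{(o)}$,*
$$\mu(D(1_Q;a,b))=F_{-1}+F_0+F_1+F_2,$$
*where*
$$
\begin{aligned}
F_{-1}&=(f_{-1}(s)+f_{-1}(t))\,|Q^*|+\kappa\,m(Q^*)\cdot(\alpha-\beta),\\
F_0&=f_0(s)+f_0(t),\\
F_1&=(f_1(s)+f_1(t))\,|Q|,\\
F_2&=\kappa'\det(m(Q),\alpha-\beta)\ \text{ if }n=3,\qquad F_2=0\ \text{ if }n>3.
\end{aligned}
$$

*Proof.* Denote the left side by $F(Q;s,\alpha;t,\beta)$. It is a valuation in $Q$. By (7), it is locally a signed sum of three values of $\mu$ at convex double pyramids that depend continuously on the parameters. Hence $F$ is Borel.

The functional $\mu$ is invariant under $\mathrm{SL}(n-1)$ and under the shears $(y,\tau)\mapsto(y+\tau\gamma,\tau)$. A shear fixes $Q$ and adds $\gamma$ to both $\alpha$ and $\beta$. As in [6, 13], this leads to Cauchy's equation. Put
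$$\lambda_Q(\gamma)=F(Q;s,\gamma;t,\beta)-F(Q;s,0;t,\beta).$$
By (7), this does not depend on $t$ or $\beta$. Taking $\beta=0$ and shearing, we see that it equals $F(Q;s,0;t,-\gamma)-F(Q;s,0;t,0)$. By (7) again, it does not depend on $s$. Shearing once more gives
$$F(Q;s,\alpha;t,\beta)=F(Q;s,0;t,0)+\lambda_Q(\alpha-\beta).$$
Inserting this into the definition of $\lambda_Q$ yields $\lambda_Q(\gamma)=\lambda_Q(\gamma-\beta)-\lambda_Q(-\beta)$.

So $\lambda_Q$ is additive and Borel, whence $\lambda_Q(\gamma)=\ell(Q)\cdot\gamma$. The map $\ell$ is a measurable valuation with $\ell(\phi Q)=\phi^{-t}\ell(Q)$ for $\phi\in\mathrm{SL}(n-1)$. Theorem HP gives the terms with $\kappa$ and $\kappa'$.

Theorem HP also gives
$$F(Q;s,0;t,0)=c_{-1}(s,t)|Q^*|+c_0(s,t)+c_1(s,t)|Q|.$$
The three valuations on the right are linearly independent. So each $c_k$ is Borel and, by (7), satisfies $c_k(s,t)+c_k(1,-1)=c_k(s,-1)+c_k(1,t)$. Thus $c_k(s,t)=f_k(s)+f_k(t)$ for a Borel function $f_k$. ∎

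We compute $N_\zeta$ on a convex double pyramid $D=\operatorname{conv}(Q,a,b)$. The polar $D^*$ projects onto $(D\cap H)^*=Q^*$, and
$$D^*=\{(z,w):z\in Q^*,\ 1/t-\beta\cdot z\le w\le1/s-\alpha\cdot z\}.$$
Hence
$$|D^*|=\Big(\frac1s+\frac1{|t|}\Big)|Q^*|-m(Q^*)\cdot(\alpha-\beta),\qquad w_D(a)=\frac{|Q^*|}{ns},\qquad w_D(b)=\frac{|Q^*|}{n|t|}.$$
All other vertices of $D$ have height $0$, and the weights $w_D(v)$ sum to $|D^*|$. Therefore
$$N_\zeta D(e_n)=|Q^*|\sum_{\tau\in\{s,t\}}\frac{\zeta(\tau)+(n-1)\zeta(0)}{n|\tau|}-\zeta(0)\,m(Q^*)\cdot(\alpha-\beta).\tag{8}$$

## 5. Proof of Theorem C

Lemma 1 gives the "if" part and the continuous extension. Conversely, let $Z$ be a measurable covariant valuation with values in $C(\mathbb R^n\setminus\{o\})$.

Fix an $n$-simplex $T$ whose vertices $v_0,\dots,v_n$ sum to $o$. The map $x\mapsto(t_i)=(x\cdot v_i)$ identifies $\mathbb R^n$ with
$$L=\{(t_0,\dots,t_n):t_0+\dots+t_n=0\}.$$
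The vectors generic for $T$ correspond to the set $L^\circ$ of points with distinct coordinates.

**Lemma 6.** *Let $u:\mathbb R\to\mathbb R$ be Borel, and let $\gamma_0,\dots,\gamma_n$ be continuous nowhere vanishing functions on $L^\circ$. If $\sum_i\gamma_i\,u(t_i)$ is continuous on $L^\circ$, then $u$ is continuous.*

*Proof.* Fix $\tau$ and a sequence $h_j\to0$. Apply the continuity of translation in $L^1_{\rm loc}$ to $\arctan\circ\,u$. This gives a subsequence and a point $\sigma\ne\tau$ with $u(\sigma-h_j)\to u(\sigma)$. Since $n\ge3$, there is a point $(\tau,\sigma,t_2,\dots,t_n)\in L^\circ$.

Evaluate the sum at $(\tau+h_j,\sigma-h_j,t_2,\dots,t_n)$. The sum, and every term except possibly the first, converges to its value at $h=0$. So $u(\tau+h_j)\to u(\tau)$ along the subsequence. As the sequence was arbitrary, $u$ is continuous at $\tau$. ∎

### Step 1. Splitting by weight

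For $r>0$, the map $Z_rP(x)=Z(rP)(x/r)$ satisfies the same hypotheses as $Z$. Put $\delta=r^{n/(n-1)}$. Covariance under $r^{-1}\operatorname{diag}(\delta,\dots,\delta,1)\in\mathrm{SL}(n)$ gives
$$Z_rP(e_n)=Z(\operatorname{diag}(\delta,\dots,\delta,1)P)(e_n).$$
On double pyramids this replaces $(Q,\alpha,\beta)$ by $(\delta Q,\delta\alpha,\delta\beta)$, which multiplies $F_k$ by $r^{kn}$.

Define $Z^{(-1)},\dots,Z^{(2)}$ by solving the Vandermonde system
$$Z_r=\sum_{k=-1}^2r^{kn}Z^{(k)},\qquad r=1,2,3,4.$$
Then $Z=\sum_kZ^{(k)}$. Each $Z^{(k)}$ satisfies the hypotheses on $Z$, and its values on double pyramids at $e_n$ are given by $F_k$.

### Step 2. Weight $0$

By Corollary 4, $Z^{(0)}P(x)=E_{f_0}P(x)$ for generic $x$. In particular, $f_0(\max t_i)+f_0(\min t_i)$ is continuous on $L^\circ$. We can vary either extreme coordinate while keeping the other fixed, by compensating in an intermediate coordinate. So $f_0$ is continuous on $\mathbb R\setminus\{0\}$. By density of generic vectors, $Z^{(0)}=E_{f_0}$.

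### Step 3. Weight $-1$

Put $\zeta(0)=-\kappa$, and $\zeta(\tau)=n|\tau|f_{-1}(\tau)+(n-1)\kappa$ for $\tau\ne0$. Then (8) equals $F_{-1}$. By Corollary 4, $Z^{(-1)}P(x)=N_\zeta P(x)$ for generic $x$.

By symmetry, the weights $w_T(v_i)$ are all equal. So $\sum\zeta(t_i)$ is continuous on $L^\circ$. By Lemma 6, $\zeta$ is continuous on all of $\mathbb R$. Hence $Z^{(-1)}=N_\zeta$.

### Step 4. Weight $1$

The functions $g_s$, $s\ne0$, are linearly independent in $L^1(\mathbb R)$, as one sees near the outermost endpoint of their supports in any finite relation. Define a linear functional $\Lambda$ on their span by $\Lambda(g_s)=f_1(s)$.

Integration over horizontal hyperplanes is linear and maps $D(1_Q;a,b)$ to $|Q|(g_s+g_t)$. Applying $\Lambda$ to this gives $F_1$. By Lemma 3 and covariance, $Z^{(1)}P(x)=\Lambda(A_{P,x})$ for generic $x$. Put
$$\Phi(\tau)=\frac{\operatorname{sgn}(\tau)\,\tau^{n-1}f_1(\tau)}{(n-1)!}\quad(\tau\ne0),\qquad\Phi(0)=0.$$
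Triangulate $P$ without new vertices. By (5),
$$Z^{(1)}P(x)=n!\sum_S|S|\,\Phi[S,x]\qquad\text{for generic }x.\tag{9}$$
Taking $P=T$, we conclude that
$$\Phi[t_0,\dots,t_n]\ \text{ extends continuously from }L^\circ\text{ to }L\setminus\{0\}.\tag{10}$$

Let $I_k=\mathbb R$ for $k\le n-2$, and $I_{n-1}=\mathbb R\setminus\{0\}$. We show by induction that $\Phi\in C^k(I_k)$ for $0\le k\le n-1$. Lemma 6 gives the case $k=0$.

Let $k\ge1$ and $\tau\in I_k$. There is a point
$$(\tau,\dots,\tau,\sigma_{k+1},\dots,\sigma_n)\in L\setminus\{0\}$$
with the $\sigma_i$ distinct and different from $\tau$. For $k\le n-2$ this holds because there are at least two $\sigma_i$. For $k=n-1$ take $\sigma_n=-n\tau$, using $\tau\ne0$.

Let distinct numbers $t_0,\dots,t_k$ tend to $\tau$ in an arbitrary way. Keep $t_i=\sigma_i$ for $k<i<n$, and determine $t_n$ by $\sum t_i=0$. With $R(z)=\prod_{i>k}(z-t_i)^{-1}$, the Leibniz rule for divided differences gives
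$$\Phi[t_0,\dots,t_n]=\sum_{j=0}^k\Phi[t_0,\dots,t_j]\,R[t_j,\dots,t_k]+\sum_{i>k}\frac{\Phi(t_i)}{\omega_i}.$$
The left side converges by (10). The last sum converges because $\Phi$ is continuous. The terms with $j<k$ converge because $\Phi$ is $C^{k-1}$ near $\tau$. Since $R(t_k)$ has a nonzero limit, $\Phi[t_0,\dots,t_k]$ has a limit $d(\tau)$.

Thus, given $\eta>0$, the point $\tau$ has a neighbourhood in which all divided differences of order $k$ are within $\eta$ of $d(\tau)$. The values of $d$ there are then also within $\eta$ of $d(\tau)$. So $d$ is continuous, and
$$\Phi[\tau,\tau+h,\dots,\tau+kh]\to d(\tau)\qquad(h\to0)$$
locally uniformly on $I_k$. As distributions, the same functions converge to $\Phi^{(k)}/k!$. Hence $\Phi\in C^k(I_k)$, completing the induction.

It follows that $W=\Phi^{(n-2)}$ belongs to $C(\mathbb R)\cap C^1(\mathbb R\setminus\{0\})$. By (4), (9) and continuity in $x$, we have $Z^{(1)}=M_W$.

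### Step 5. Weight $2$ does not occur

We must show that $\kappa'=0$ when $n=3$. For $\varepsilon\ge0$, let $T_\varepsilon\in\mathcal P^3_{(o)}$ have the vertices
$$v_0=(1,0,1+\varepsilon),\quad v_1=(0,0,1),\quad v_2=(0,1,0),\quad v_3=(-1,-1,-2-\varepsilon).$$
It is the image of $T_0$ under $y\mapsto y+\varepsilon y_1e_3$. So $Z^{(2)}T_\varepsilon(e_3)=Z^{(2)}T_0(e_3+\varepsilon e_1)$ stays bounded as $\varepsilon\downarrow0$.

For $\varepsilon>0$, let $p_{ij}$ be the point where the line $v_iv_j$ meets $H$:
$$p_{01}=\Big(-\frac1\varepsilon,0\Big),\qquad p_{03}=\frac{(1,-1-\varepsilon)}{3+2\varepsilon},\qquad p_{13}=\frac{(-1,-1)}{3+\varepsilon}.$$
For $i=0,1$, put $\Delta_i=\operatorname{conv}(p_{01},v_2,p_{i3})$. These triangles are admissible, since their sides lie in facet planes of $T_\varepsilon$.

Up to null sets, the part of $T_\varepsilon$ above $H$ is $\operatorname{conv}(\Delta_0,v_0)\setminus\operatorname{conv}(\Delta_1,v_1)$. The part below $H$ is the pyramid with apex $v_3$ over $T_\varepsilon\cap H=\Delta_0\setminus\Delta_1$. Thus
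$$1_{T_\varepsilon}=D(1_{\Delta_0};v_0,v_3)-D(1_{\Delta_1};v_1,v_3).$$

The formula for $F_2$ extends by linearity to admissible bases. With $\alpha_0=(1/(1+\varepsilon),0)$ and $\beta=(1,1)/(2+\varepsilon)$, we obtain
$$Z^{(2)}T_\varepsilon(e_3)=\kappa'\big(\det(m(\Delta_0),\alpha_0)-\det(m(T_\varepsilon\cap H),\beta)\big).$$
The second determinant is bounded. The area of $\Delta_0$ tends to infinity, while the second coordinate of its centroid tends to $2/9$. So the first determinant is unbounded. Hence $\kappa'=0$. By Corollary 4 and continuity, $Z^{(2)}=0$ for every $n\ge3$.

This proves that $Z=E_{f_0}+M_W+N_\zeta$.

### Step 6. Uniqueness

Suppose $E_f+M_W+N_\zeta=0$. The operation $Z\mapsto Z_r$ multiplies the three summands by $1$, $r^n$ and $r^{-n}$, respectively. So each summand vanishes.

* From $E_f=0$ we get $f(s)+f(t)=0$ for all $s>0>t$. So $f$ is a multiple of $\operatorname{sgn}$.
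* In (8), take $m(Q^*)\ne o$ and vary $\alpha$. This gives $\zeta(0)=0$, and then $\zeta(s)/s=\zeta(t)/t$. So $\zeta$ is linear.
* Any distinct numbers $t_0,\dots,t_n$ taking both signs are the vertex heights of a simplex in $\mathcal P^n_{(o)}$. By (4), $\Phi[t_0,\dots,t_n]=0$ for all such numbers. Fixing $t_1,\dots,t_n$ and varying $t_0$ shows that $\Phi$ is a polynomial of degree less than $n$. So $W$ is affine.

Conversely, these choices give the zero valuation. For $\zeta$, this is because $\int u\,dS_{P^*}(u)=o$. ∎

## 6. Proofs of Theorems A and B

**Lemma 7.** *In Theorem C, suppose that every $ZP$ is positively homogeneous of degree $p\ne0$ in $x$. Then we may take*
$$f=a_+\tau_+^p+a_-\tau_-^p,$$
$$W=\begin{cases}b_+\tau_+^{p+2}+b_-\tau_-^{p+2},&p>-2,\ p\ne-1,\\ b|\tau|+b'\tau\log|\tau|,&p=-1,\\0,&p\le-2,\end{cases}\qquad
\zeta=\begin{cases}c_+\tau_+^p+c_-\tau_-^p,&p>0,\ p\ne1,\\ c|\tau|+c'\tau\log|\tau|,&p=1,\\0,&p<0,\end{cases}$$
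*with real constants. Moreover,*
$$Z(rP)=r^pE_fP+r^{p+n}M_WP+r^{p-n}N_\zeta P\qquad(r>0).\tag{11}$$

*Proof.* Replacing $x$ by $\lambda x$, $\lambda>0$, replaces $(f,W,\zeta)$ by $(f(\lambda\,\cdot),\lambda^{-2}W(\lambda\,\cdot),\zeta(\lambda\,\cdot))$. By uniqueness, the functions
$$f(\lambda\tau)-\lambda^pf(\tau),\qquad W(\lambda\tau)-\lambda^{p+2}W(\tau),\qquad\zeta(\lambda\tau)-\lambda^p\zeta(\tau)\tag{12}$$
are, respectively, a multiple of $\operatorname{sgn}\tau$, affine, and linear. So on each open half-line, the distributions $f'$, $W''$ and $(\zeta/\tau)'$ are homogeneous of degrees $p-1$, $p$ and $p-2$. They are therefore multiples of the corresponding powers of $|\tau|$. We integrate, using the subscripts $\pm$ for the two half-lines.

* We get $f=a_\pm|\tau|^p+d_\pm$, and (12) forces $d_+=-d_-$.
* For $p\ne1$, we get $\zeta=c_\pm|\tau|^p+d_\pm\tau$, and (12) forces $d_+=d_-$. If $p<0$, continuity at $0$ forces $c_\pm=0$.
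* For $p=1$, we get $\zeta=c_\pm\tau\log|\tau|+d_\pm\tau$, and (12) forces $c_+=c_-$.
* For $p\ne-1$, we get $W=b_\pm|\tau|^{p+2}+d_\pm\tau+d'_\pm$, with $\log|\tau|$ in place of the power if $p=-2$. Continuity forces $d'_+=d'_-$, and also $b_\pm=0$ if $p\le-2$. Then (12) forces $d_+=d_-$.
* For $p=-1$, we get $W=b_\pm\tau\log|\tau|+d_\pm\tau+d'$, and (12) forces $b_+=b_-$.

Discarding the terms that give the zero valuation leaves the stated forms. Formula (11) follows from the weights recorded in Step 6. ∎

For $p>-1$, the distribution $W''$ is a locally integrable function, so
$$M_WP(x)=(p+1)(p+2)\sum_\pm b_\pm\int_P(x\cdot y)_\pm^p\,dy.\tag{13}$$
For every $W$ as in Theorem C and every prism $P=Q\times[t,s]$ with $t<0<s$, the definition gives
$$M_WP(e_n)=|Q|\,(W'(s)-W'(t)).\tag{14}$$

We also need a convexity test.

**Lemma 8.** *In Lemma 7, if $p\ge1$ and $ZT$ is convex, then $a_\pm\ge0$. If $p=1$, then also $c'=0$.*

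*Proof.* By (13), $M_WT$ is $C^1$ away from $o$. Use the coordinates $(t_i)\in L$. Choose a point at which exactly $t_0$ and $t_1$ are maximal, exactly one coordinate is minimal, and no coordinate vanishes. Near this point, $ZT$ is $a_+\max(t_0,t_1)^p$ plus a $C^1$ function. Convexity forces $a_+\ge0$. The opposite point gives $a_-\ge0$.

Let $p=1$. Near a point of $L^\circ$ with $t_0=0$, the function $ZT$ is a positive multiple of $c't_0\log|t_0|$ plus a Lipschitz function. Convex functions are locally Lipschitz, so $c'=0$. ∎

The "if" parts of Theorems A and B follow from Lemma 1, since the formulas define convex bodies or star bodies, respectively. We prove the converses.

**Proof of Theorem A.** By polarity, we may assume that $Y$ is covariant. Apply Lemmas 7 and 8 to $ZP=h_{YP}$ with $p=1$. Since $N_{|\tau|}P=\frac2nh_{\Pi(P^*)}$, we obtain
$$h_{YP}(x)=c_0\,m(P)\cdot x+c_1h_P(x)+c_2h_{-P}(x)+c_3h_{\mathrm MP}(x)+c_4h_{\Pi(P^*)}(x)$$
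with $c_1,c_2\ge0$. By (11),
$$\lim_{r\to\infty}r^{-n-1}h_{Y(rP)}(x)=c_0\,m(P)\cdot x+c_3h_{\mathrm MP}(x),\qquad\lim_{r\downarrow0}r^{n-1}h_{Y(rP)}(x)=c_4h_{\Pi(P^*)}(x).$$
Both limits are convex functions of $x$. Hence $c_3,c_4\ge0$. ∎

**Proof of Theorem B(i).** Apply Lemma 7 to the nonnegative convex functions $ZP=h_{YP}^p$. With (13), this gives the stated formula with real constants. Lemma 8 gives $a_\pm\ge0$.

Letting $r\to\infty$ and $r\downarrow0$ in (11) shows that $M_WP\ge0$ and $N_\zeta P\ge0$ for all $P$. By (14) and (8),
$$b_+s^{p+1}+b_-|t|^{p+1}\ge0,\qquad c_+s^{p-1}+c_-|t|^{p-1}\ge0$$
for all $s>0>t$. So $b_\pm,c_\pm\ge0$. ∎

**Proof of Theorem B(ii).** The map $ZP=\rho_{YP}^q$ is covariant in the function-valued sense, and its values are homogeneous of degree $p=-q$. By Lemma 7, $Z=E_f+M_W$. Letting $r\downarrow0$ and $r\to\infty$ in (11) shows that both summands are nonnegative. Since $h_P(x)$ and $h_P(-x)$ can be prescribed independently, $a_\pm\ge0$. As $h_P^{-1}=\rho_{P^*}$, the summand $E_f$ has the stated form. It remains to determine $M_W$.

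* If $q<1$, then (14) gives $b_\pm\ge0$, and (13) gives the formula.
* If $q=1$, then (14) gives $2b+b'\log(s/|t|)\ge0$ for all $s>0>t$. So $b'=0$ and $b\ge0$. Moreover, $M_WP(x)=2b\,A_{P,x}(0)=2b\,\rho_{\mathrm IP}(x)$.
* If $q\ge2$, then $W=0$.

Finally, let $1<q<2$. Again (14) gives $b_\pm\ge0$. In (4) we may take $\Phi(\tau)=Cb_+\tau^{p+n}$ for $\tau\ge0$, with $C>0$. Apply (4) to simplices with vertex heights $t_0<0<t_1<\dots<t_n$, and let $t_0\uparrow0$. This gives
$$0\le\Phi[0,t_1,\dots,t_n]=Cb_+\,(\tau^{p+n-1})[t_1,\dots,t_n].$$
The last divided difference is negative, because the $(n-1)$-st derivative $(p+n-1)\cdots(p+2)(p+1)\tau^p$ is negative for $-2<p<-1$. Hence $b_+=0$. Replacing $P$ by $-P$ gives $b_-=0$. ∎

## 7. The hypotheses

**Measurability cannot be omitted from Theorem A.** Let $a:\mathbb R\to\mathbb R$ be additive and nonzero, with $a(1)=0$. For each fixed $v$, the map $P\mapsto w_P(v)$ is a valuation, where $w_P(v)=0$ if $v$ is not a vertex. To see this, use (2) with $x$ separating the vertices involved and with $\zeta$ the indicator function of a point. Hence
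$$YP=\Big\{\sum_va(w_P(v))\,v\Big\}$$
is a covariant Minkowski valuation; compare the facet vectors of Li, Ma and Wang [12].

It equals $\{o\}$ on all rational polytopes. On a simplex, it equals $\{o\}$ only if $a(w_P(v))/w_P(v)$ is the same for all vertices, and the weights of a simplex can be arbitrary positive numbers. So $Y$ is discontinuous and is not on the list.

**The restriction $n\ge3$ is necessary.** In the plane, $P\mapsto JP^*$ is a further covariant Minkowski valuation. The planar classification is not addressed here.

## References

1. H. B. Curry and I. J. Schoenberg, On Pólya frequency functions IV, *J. Analyse Math.* 17 (1966), 71–107.
2. H. Groemer, On the extension of additive functionals on classes of convex sets, *Pacific J. Math.* 75 (1978), 397–410.
3. C. Haberl, Minkowski valuations intertwining with the special linear group, *J. Eur. Math. Soc.* 14 (2012), 1565–1597.
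4. C. Haberl and M. Ludwig, A characterization of $L_p$ intersection bodies, *Int. Math. Res. Not.* (2006), Art. ID 10548.
5. C. Haberl and L. Parapatits, The centro-affine Hadwiger theorem, *J. Amer. Math. Soc.* 27 (2014), 685–705.
6. C. Haberl and L. Parapatits, Moments and valuations, *Amer. J. Math.* 138 (2016); arXiv:1507.01220.
7. C. Haberl and L. Parapatits, Centro-affine tensor valuations, *Adv. Math.* 316 (2017); arXiv:1509.03831.
8. J. Lawrence, Polytope volume computation, *Math. Comp.* 57 (1991), 259–271.
9. J. Li, Affine function valued valuations, *Int. Math. Res. Not.* (2020); arXiv:1802.04737.
10. J. Li, SL(n) covariant function-valued valuations, *Adv. Math.* 377 (2021); arXiv:2112.10579.
11. J. Li and G. Leng, $L_p$ Minkowski valuations on polytopes, *Adv. Math.* 299 (2016), 139–173.
12. J. Li, D. Ma and W. Wang, SL(n) contravariant vector valuations, arXiv:2006.01909.
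13. M. Ludwig, Valuations on polytopes containing the origin in their interiors, *Adv. Math.* 170 (2002), 239–256.
14. M. Ludwig, Minkowski valuations, *Trans. Amer. Math. Soc.* 357 (2005), 4191–4213.
15. M. Ludwig, Intersection bodies and valuations, *Amer. J. Math.* 128 (2006), 1409–1428.
16. M. Ludwig, Minkowski areas and valuations, *J. Differential Geom.* 86 (2010), 133–161.
17. M. Ludwig, Geometric valuation theory, in *European Congress of Mathematics*, EMS Press, 2023; arXiv:2111.09024.
18. F. Mussnig, SL(n) invariant valuations on super-coercive convex functions, *Canad. J. Math.* 73 (2021).
19. L. Parapatits, SL(n)-contravariant $L_p$-Minkowski valuations, *Trans. Amer. Math. Soc.* 366 (2014), 1195–1211; SL(n)-covariant $L_p$-Minkowski valuations, *J. London Math. Soc.* 89 (2014), 397–414.
20. Z. Tang, J. Li and G. Leng, SL(n) contravariant function-valued valuations on polytopes, arXiv:2403.12890.
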